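\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sbm}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\good}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cut}[1]{\|#1\|_\square}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\logit}{logit}

\title{Fluctuations of exponential random graphs with broken symmetry,\\
and the failure of the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

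\begin{document}
\maketitle

\begin{abstract}
Central limit theorems (CLTs) for subgraph counts in dense exponential random graph models (ERGMs) are known in phases which resemble an Erd\H{o}s--R\'enyi graph, including all non-critical phases of ferromagnetic models. Once negative coefficients are allowed, the vertices may split spontaneously into blocks, and the positive correlation and contraction estimates behind these theorems are lost.

We determine the joint fluctuations of all subgraph counts in every nondegenerate block phase of every dense ERGM, with no condition on the signs or sizes of the coefficients. The block sizes fluctuate by a bounded number of vertices, according to a discrete Gaussian law whose center moves with $n$. Each subgraph count is asymptotically a linear function of this vector plus an independent Gaussian. It follows that the CLT holds for all subgraph counts if and only if the symmetries of the limiting graphon permute its blocks transitively. We also find the partition function of such a phase up to a factor $1+O(1/n)$; it contains an oscillating theta function. As applications, we prove the CLT in the strongly repulsive edge--triangle model, and we exhibit an open set of Frank--Strauss Markov graphs which have a unique, non-critical phase, but whose edge count has no limit law under any normalization.
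\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

An exponential random graph model weights each graph on $n$ vertices by the exponential of a linear combination of subgraph densities \cite{FS}. Chatterjee and Diaconis \cite{CD} proved the law of large numbers for these models: a sample is close to a graphon which maximizes a free energy functional. Each maximizer is a \emph{phase}, and the next problem is to describe how subgraph counts fluctuate within a phase.

Much is known when the maximizer is a constant graphon, as it always is in \emph{ferromagnetic} models. Limit theorems were first obtained for the two-star model \cite{MX}, the edge--triangle model \cite{BCM}, and sparse sets of edges \cite{GN}. Quantitative CLTs for general ferromagnetic models followed \cite{FLSZ,Win}, and Mukherjee and Winstein \cite{MW} reached every non-critical ferromagnetic phase by proving an approximate FKG inequality. Since then, optimal rates have been found in the subcritical region, allowing also weak interactions of either sign \cite{LLL}, and critical points have been analyzed \cite{LSSX,MZ}.

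All of these works concern phases in which the vertices look alike. With negative coefficients the maximizer need not be constant \cite{CD,AR}. In this and related variational problems one finds \emph{multipodal} graphons, that is, step functions with finitely many blocks \cite{KRRS,RS}. To our knowledge, the fluctuations of subgraph counts have not been determined in any such phase. Results which allow arbitrary signs either work at a much coarser scale \cite{EG} or concern conditionally centered sums rather than counts \cite{Deb}. There is no FKG inequality to appeal to, even approximately: in a nearly bipartite phase, the presence of two sides of a triangle makes the third side very unlikely.

In fact the answer itself changes. As a first example, a uniformly random triangle-free graph is bipartite with high probability \cite{EKR}, and sides of sizes $n/2\pm z$ have weight roughly proportional to $2^{-z^2}$. So the sizes fluctuate by a bounded amount, and the fact that they are integers remains visible in the limit. Now imagine a phase whose blocks have different degrees. Moving one vertex between blocks should still change the probability by a bounded factor. But it changes the number of edges by order $n$, which is the size of the Gaussian fluctuations produced by all $\binom n2$ pairs together.

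In this article we prove that this picture is correct in every nondegenerate multipodal phase, and we characterize the phases in which the CLT survives. The phenomenon has a counterpart in random matrix models whose spectrum has several components \cite{Pas,Shc,BG}, where the numbers of eigenvalues in the components play the role of the block sizes.

\subsection{Problem setup}

\subsubsection{Exponential random graph models and their phases}

A graph $x$ on $[n]$ is identified with its edge indicators $x(e)$, indexed by pairs $e=uv$, and with its graphon. We write $t(G,U)$ for the homomorphism density of a simple graph $G$ in a graphon $U$, $\cut{\cdot}$ for the cut norm, and $\delta_\square$ for the cut distance; see \cite{Lov}. Graphons at cut distance zero are identified. For an array $y$ indexed by pairs, $\cut{y}=n^{-2}\max_{S,T}|\sum_{u\in S,v\in T}y_{uv}|$, with $y_{uu}=0$. On vectors and matrices, $|\cdot|$ is the maximum norm.

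Fix simple graphs $G_0,\dots,G_K$ without isolated vertices, where $G_0$ is an edge, and any $\beta\in\R^{1+K}$. Put $\bt(U)=(t(G_j,U))_{j=0}^K$ and $H(U)=\beta\cdot\bt(U)$. For a set $\mathcal A$ of graphs on $[n]$, let
\[
Z(\mathcal A)=\sum_{x\in\mathcal A}e^{n^2H(x)},\qquad \nu(\mathcal A)=Z(\mathcal A)/Z_n,
\]
where $Z_n$ is the sum over all graphs. The measure $\nu$ is the ERGM. Coefficients may vanish, so any graph that we wish to count can be put on the list. Define
\[
\Phi(U)=H(U)-\tfrac12\iint I(U),\qquad I(q)=q\log q+(1-q)\log(1-q).
\]
By \cite[Theorems 3.1 and 3.2]{CD},
\begin{equation}\label{eq:CD}
\log Z_n=n^2\max\Phi+o(n^2),
\end{equation}
and for each $\eta>0$ a sample from $\nu$ is within cut distance $\eta$ of a maximizer of $\Phi$ with probability $1-e^{-\Omega(n^2)}$. The \emph{phase measure} $\nu_W$ of a maximizer $W$ is $\nu$ conditioned on $\ball_\eta=\{x:\delta_\square(x,W)\le\eta\}$, where $\eta>0$ is fixed and small enough. If $W$ is the only maximizer, our results therefore hold for $\nu$ itself.

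\subsubsection{Stable multipodal phases}

Let $W_{\alpha,p}$ be the step graphon with $k$ blocks of sizes $\alpha_a>0$, $\sum_a\alpha_a=1$, and symmetric density matrix $p$. We always merge identical blocks, so the rows $p_1,\dots,p_k$ are distinct. Let $\Aut(W)$ be the group of permutations of $[k]$ preserving $\alpha$ and $p$. If $W=W_{\alpha,p}$ maximizes $\Phi$, then $0<p_{ab}<1$, since $I'$ is infinite at $0$ and $1$.

The free energy of one vertex, joined to a fraction $q_b$ of block $b$ for each $b$, is the \emph{vertex potential}
\begin{equation}\label{eq:V}
V(q)=\sum_{j=0}^K\beta_j\sum_{i\in V(G_j)}\ \sum_{\tau:V(G_j)\setminus\{i\}\to[k]}\ \prod_{u\ne i}\alpha_{\tau(u)}\prod_{u\sim i}q_{\tau(u)}\prod_{\substack{uv\in E(G_j)\\ u,v\neq i}}p_{\tau(u)\tau(v)}\;-\;\sum_b\alpha_bI(q_b).
\end{equation}
Inserting a new block of size $\eps$ with densities $q\in[0,1]^k$, and shrinking the others proportionally, changes $\Phi$ by
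\begin{equation}\label{eq:insert}
\eps\Big(V(q)-\sum_a\alpha_aV(p_a)\Big)+O(\eps^2).
\end{equation}
Hence, at a maximizer, every row $p_a$ maximizes $V$. Our hypothesis is that the necessary conditions for a maximum hold strictly.

\begin{definition}
A maximizer $W=W_{\alpha,p}$ of $\Phi$ is \emph{stable} if
\begin{enumerate}
\item[(S1)] the Hessian of $(\alpha,p)\mapsto\Phi(W_{\alpha,p})$, subject to $\sum_a\alpha_a=1$, is negative definite at $W$, and
\item[(S2)] the rows $p_a$ are the only maximizers of $V$, and the Hessian of $V$ is negative definite at each of them.
\end{enumerate}
\end{definition}

For a constant maximizer $p$ of a ferromagnetic model, (S1) is the non-criticality assumption of \cite{MW}, and it implies (S2). Indeed, the weighted AM--GM inequality gives $V(q)-V(p)\le2(\Phi(q)-\Phi(p))$, strictly so for $q\neq p$ if the model has any interaction. Our interest is in the case $k\ge2$.

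\subsubsection{The blocks of a sample}

The measure $\nu_W$ is invariant under relabeling vertices, so the blocks must be read off from the graph. A \emph{coloring} $\sigma:[n]\to[k]$ has classes $V_a$ of sizes $n_a$. Let $p^\sigma_{uv}=p_{\sigma(u)\sigma(v)}$, and let the \emph{profile} $q^\sigma(v)\in[0,1]^k$ list the fraction of each class which is adjacent to $v$. Set
\[
\Gamma_\sigma(p,\delta)=\big\{x:\ \cut{x-p^\sigma}\le\delta,\quad |q^\sigma(v)-p_{\sigma(v)}|\le\delta\text{ for every }v\in[n]\big\}.
\]
We fix small constants $\delta\gg\delta_1\gg\eta$, and say that $\sigma$ is \emph{adapted} to $x$ if $x\in\Gamma_\sigma(p,\delta)$ and $|n_a/n-\alpha_a|\le\delta_1$ for all $a$. No exceptional vertices are allowed.

\subsection{Results}

Let $W=W_{\alpha,p}$ be a stable maximizer. For $(\hat\alpha,\hat\beta)$ near $(\alpha,\beta)$, the implicit function theorem gives a unique matrix $p(\hat\alpha,\hat\beta)$ near $p$ at which the free energy with parameter $\hat\beta$ and block sizes $\hat\alpha$ is stationary in the densities. Let $\Psi_0(\hat\alpha,\hat\beta)$ be the free energy at this point. Derivatives in $\hat\alpha$ are taken along $\mathbb V=\{z\in\R^k:\sum_az_a=0\}$. At $(\alpha,\beta)$, put
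\[
Q=-\nabla_{\alpha}^2\Psi_0,\qquad J=\nabla_\alpha\nabla_\beta\Psi_0,\qquad
\Sigma=\nabla_\beta^2\Psi_0=(\nabla_p\bt)(-\nabla_p^2\Phi)^{-1}(\nabla_p\bt)^{\mathsf T}.
\]
By (S1), $Q$ is positive definite and $\Sigma$ has positive diagonal. The row $J_G$ of $J$ belonging to a graph $G$ is the differential of $\hat\alpha\mapsto t(G,W_{\hat\alpha,p(\hat\alpha,\beta)})$. We also need a correction $\Psi_1$ to the free energy, given explicitly in \eqref{eq:Psi1}, and we put $\zeta=Q^{-1}\nabla_\alpha\Psi_1(\alpha,\beta)$. Let $\xi_n$ be the \emph{discrete Gaussian} vector on $\{\ell\in\Z^k:\sum_a\ell_a=n\}$ with
\begin{equation}\label{eq:xi}
\mathbb P[\xi_n=\ell]=\frac1{\Theta_n}\exp\Big(-\tfrac12\big\langle \ell-n\alpha-\zeta,\,Q(\ell-n\alpha-\zeta)\big\rangle\Big).
\end{equation}
The normalizing sum $\Theta_n$ is a theta function of $n\alpha$ modulo $\Z^k$, bounded above and away from zero.

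\begin{theorem}\label{thm:main}
Let $W$ be a stable maximizer of an arbitrary ERGM, and let $X\sim\nu_W$.
\begin{enumerate}
\item[(a)] With probability $1-e^{-\Omega(n)}$, $X$ has an adapted coloring, unique up to $\Aut(W)$. If $N\in\Z^k$ lists the class sizes of a uniformly chosen adapted coloring, then
\[
d_{\mathrm{TV}}(N,\xi_n)=O(1/n).
\]
\item[(b)] Let $\mathcal Z$ be Gaussian with mean $\nabla_\beta\Psi_1(\alpha,\beta)$ and covariance $\Sigma$, independent of $\xi_n$. The L\'evy--Prokhorov distance between
\[
\big(N-n\alpha,\ n(\bt(X)-\bt(W))\big)\qquad\text{and}\qquad\big(\xi_n-n\alpha,\ J(\xi_n-n\alpha)+\mathcal Z\big)
\]
tends to zero. Moreover, $\Cov[n\bt(X)]=\Sigma+J\Cov[\xi_n]J^{\mathsf T}+o(1)$.
\end{enumerate}
\end{theorem}

The Hessian in $\beta$ of the free energy of the phase is $\Sigma+JQ^{-1}J^{\mathsf T}$. Thus the familiar rule that this Hessian gives the limiting covariance also breaks down. The next theorem says exactly when the CLT holds. We call a sequence \emph{asymptotically normal} if it converges to a standard normal law after some centering and scaling.

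\begin{theorem}\label{thm:dichotomy}
In the setting of Theorem \ref{thm:main}, $t(G,X)$ is asymptotically normal for every connected graph $G$ with an edge if and only if $\Aut(W)$ acts transitively on the blocks.

For a given $G$, it is asymptotically normal if $J_G=0$. If $J_G\ne0$, it is not asymptotically normal along any subsequence. If $J_G\neq0$ and $k=2$, it has no nondegenerate limit law under any centering and positive scaling.
\end{theorem}

We also obtain the total weight of the phase.

\begin{theorem}\label{thm:Z}
For a stable maximizer $W$ with $k$ blocks there is a constant $C_W>0$ such that
\[
Z(\ball_\eta)=\big(1+O(1/n)\big)\,C_W\,\Theta_n\,n^{-(k-1)/2}\exp\big(n^2\Phi(W)+n\Psi_1(\alpha,\beta)\big).
\]
\end{theorem}

In particular, if $\Phi$ has finitely many maximizers and all are stable, then $\nu$ selects those with the largest $\Psi_1$, and among them those with the fewest blocks. The surviving phases have weights asymptotically proportional to $C_W\Theta_n$.

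Both sides of Theorem \ref{thm:dichotomy} occur among the Markov graphs of Frank and Strauss \cite{FS}, whose statistics are stars and triangles. The following result has no stability hypothesis and concerns the unconditioned measure.

\begin{theorem}\label{thm:examples}
Let $H=\beta_0\,t(K_2,\cdot)+\lambda\, t(K_{1,4},\cdot)-M\,t(K_3,\cdot)$, where $\beta_0\in\R$, and let $X\sim\nu$.
\begin{enumerate}
\item[(a)] If $\lambda=0$ and $M$ is large enough, then $\Phi$ has a unique maximizer, which is stable and has two interchangeable blocks. Thus every subgraph count in the strongly repulsive edge--triangle model is asymptotically normal.
\item[(b)] If $\lambda$ is large enough, and $M$ is then large enough, $\Phi$ has a unique maximizer, which is stable and has two blocks of different sizes. The number of edges of $X$ has variance of order $n^2$, is not asymptotically normal along any subsequence, and has no nondegenerate limit law. This holds on a nonempty open set of $(\beta_0,\lambda,M)$.
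\end{enumerate}
\end{theorem}

Finally, any multipodal maximizer can be made stable by an arbitrarily small change of the model.

\begin{proposition}\label{prop:dense}
Let $W$ be a multipodal maximizer for an ERGM with Hamiltonian $H$. There is a finite linear combination $P$ of subgraph densities such that, for every $\eps>0$, $W$ is the unique maximizer for $H-\eps P$ and is stable.
\end{proposition}

We do not treat maximizers which are not stable, and we do not give a rate in Theorem \ref{thm:main}(b).

\subsection{Proof ideas}

The plan is to freeze the block sizes, compute the partition function very precisely, and then sum over the sizes. We borrow this plan, along with the use of interpolation and a hierarchy of moment equations, from the work of Borot and Guionnet on matrix models \cite{BG}.

Given a coloring, the ERGM is a stochastic block model tilted by a polynomial $R$ in the centered edge variables $y_e$. This tilt is typically of order $n$, and we need its log-moment generating function up to $o(1)$. We turn $R$ on gradually, which reduces the problem to expanding the moments $\E\prod_{e\in F}y_e$ in powers of $1/n$. Resampling one edge of $F$ expresses such a moment through others. Apart from terms carrying an extra $1/n$, either the number of edges increases, or the resampled edge is replaced by a pendant or isolated edge. Moments with many edges are negligible by a concentration estimate. The remaining terms form a triangular linear system whose diagonal blocks are, up to scaling, Hessians appearing in (S1) and (S2). We only have to \emph{invert} these blocks. They need not define a contraction or preserve an order, and this is why arbitrary signs are allowed.

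Since a single vertex matters, we must also show that every vertex belongs to a block. For this we resample all pairs at one vertex, a cavity argument used for constant graphons in \cite{BNN}. A potential like $V$ appears, under the name \emph{worth}, in \cite{RS}. Our concentration step is a form of Chatterjee's method \cite{Cha}. For one block in the subcritical region, the leading two-star and triangle moments were computed in \cite{FLSW}.

\subsection{Outline of the article}

Section \ref{sec:general} proves a general expansion for perturbed block models. Section \ref{sec:ergm} applies it to ERGMs and proves Theorems \ref{thm:main} and \ref{thm:Z}. Section \ref{sec:clt} proves Theorem \ref{thm:dichotomy} and Proposition \ref{prop:dense}. Section \ref{sec:examples} solves the variational problem needed for Theorem \ref{thm:examples}.

\section{A general theorem for perturbed block models}
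\label{sec:general}

In this section $\sigma$ is a fixed coloring and $\alpha_a=n_a/n$. Let $p\in(0,1)^{k\times k}$ be symmetric, and put $\kappa_{ab}=p_{ab}(1-p_{ab})$. Let $\sbm$ be the law under which the $x(e)$ are independent with means $p_e=p^\sigma_e$. Write $y_e=x(e)-p_e$ and $y^F=\prod_{e\in F}y_e$. We view a set $F$ of pairs as a vertex-colored graph with $|F|$ edges and $v(F)$ vertices, none isolated.

Fix $v_0\ge4$. Let $\theta(F)$ be real numbers which depend only on the colored isomorphism class of $F$ and vanish when $v(F)>v_0$. We study the tilt
\begin{equation}\label{eq:R}
R=\frac1n\sum_e\theta(e)\,y_e+\sum_{|F|\ge2}n^{2-v(F)}\theta(F)\,y^F,
\end{equation}
which has the finite-dimensional parameter $\omega=(\alpha,p,\theta)$. Let $A_{a;bc}$ be the coefficient of a two-star with center of color $a$ and leaves of colors $b,c$. Let $B_{abc}$ be that of a triangle, and $D_{ab,cd}$ that of two disjoint edges. Define $k\times k$ matrices $\Lambda_a$, and an operator $L$ on symmetric matrices, by
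\[
(\Lambda_a)_{bc}=\kappa_{ab}A_{a;bc}\alpha_c,\qquad
(Lz)_{ab}=\kappa_{ab}\Big(\sum_c\alpha_c(A_{a;bc}z_{ac}+A_{b;ac}z_{bc})+\frac12\sum_{c,d}\alpha_c\alpha_dD_{ab,cd}z_{cd}\Big).
\]

\begin{theorem}\label{thm:general}
Suppose that $\omega^\circ=(\alpha^\circ,p^\circ,\theta^\circ)$ has positive block sizes and satisfies the following two conditions:
\begin{enumerate}
\item[(i)] for every color $a$ and every nonzero $f\in\R^k$,
\[
\sum_{b,c}\alpha_b\alpha_cA_{a;bc}f_bf_c<\sum_b\frac{\alpha_bf_b^2}{\kappa_{ab}};
\]
\item[(ii)] for every nonzero symmetric matrix $z$,
\[
2\sum_{a,b,c}\alpha_a\alpha_b\alpha_cA_{a;bc}z_{ab}z_{ac}+\frac12\sum_{a,b,c,d}\alpha_a\alpha_b\alpha_c\alpha_dD_{ab,cd}z_{ab}z_{cd}<\sum_{a,b}\frac{\alpha_a\alpha_bz_{ab}^2}{\kappa_{ab}}.
\]
\end{enumerate}
Then for every small enough $\delta>0$ there are a neighborhood $\mathcal N$ of $\omega^\circ$ and a smooth function $f_1$ on $\mathcal N$ such that, with $\Gamma=\Gamma_\sigma(p^\circ,\delta)$ and uniformly over $\omega\in\mathcal N$,
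\[
\log\E_\sbm\big[e^R\mathbf 1_\Gamma\big]=nf_0(\omega)+f_1(\omega)+O(1/n),
\]
where
\begin{equation}\label{eq:f0}
f_0=-\frac12\sum_a\alpha_a\big(\log\det(1-\Lambda_a)+\tr\Lambda_a\big)+\frac1{12}\sum_{a,b,c}\alpha_a\alpha_b\alpha_c\,\kappa_{ab}\kappa_{bc}\kappa_{ca}\,B_{abc}^2 .
\end{equation}
\end{theorem}

The left sides of (i) and (ii) are the quadratic forms of $\Lambda_a$ and $L$ in the inner products given by the right sides. So the conditions say that these self-adjoint operators have all eigenvalues below $1$. Large negative eigenvalues are allowed.

\subsection{Interpolation}

For $s\in[0,1]$, let $\mu_s$ be the probability measure proportional to $e^{sR}\mathbf 1_\Gamma\,\sbm$. The key estimate is the following.

\begin{proposition}\label{prop:moments}
For each fixed nonempty colored graph $F$ there are smooth functions $m_1,m_2$ of $(s,\omega)$ such that, uniformly on $[0,1]\times\mathcal N$,
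\[
\E_{\mu_s}[y^F]=m_1n^{-1}+m_2n^{-2}+O(n^{-3}).
\]
If $v(F)\ge4$, then $m_1=0$. For a triangle, $m_1=s\kappa_{ab}\kappa_{bc}\kappa_{ca}B_{abc}$. For two-stars with center of color $a$, the values of $m_1$ form the matrix $s(1-s\Lambda_a)^{-1}(\kappa_{ab}A_{a;bc}\kappa_{ac})_{b,c}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $\mathcal N$ so small that $|p-p^\circ|\le\delta/4$. Hoeffding's inequality gives $\sbm(\Gamma)=1-e^{-\Omega(n)}$, and
\[
\log\E_\sbm[e^R\mathbf 1_\Gamma]=\log\sbm(\Gamma)+\int_0^1\E_{\mu_s}[R]\,ds.
\]
The number of copies of a colored graph $F$ is $n^{v(F)}$ times a polynomial in $(\alpha,1/n)$. By Proposition \ref{prop:moments}, $\E_{\mu_s}[R]$ is therefore a smooth term of order $n$, plus a smooth term of order $1$, plus $O(1/n)$. Only two-stars and triangles contribute to the first term, which equals
\[
\frac n2\sum_a\alpha_a\tr\big(s(1-s\Lambda_a)^{-1}\Lambda_a^2\big)+\frac{ns}6\sum_{a,b,c}\alpha_a\alpha_b\alpha_c\,\kappa_{ab}\kappa_{bc}\kappa_{ca}\,B_{abc}^2 .
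\]
Since $\int_0^1s\lambda^2(1-s\lambda)^{-1}ds=-\log(1-\lambda)-\lambda$ for $\lambda<1$, integration gives \eqref{eq:f0}.
\end{proof}

In the rest of this section we prove Proposition \ref{prop:moments}. We absorb $s$ into $\theta$ and write $\mu=\mu_s$ and $\E=\E_\mu$. After shrinking $\mathcal N$, there is $\gamma\in(0,1)$ such that the left sides of (i) and (ii) are at most $1-\gamma$ times the right sides, for all $s$ and $\omega$. In particular, $1-\Lambda_a$ and $1-L$ have bounded inverses. All estimates below are uniform in $s$ and $\omega$.

\subsection{Localization}

We repeatedly use the counting lemma \cite[Section 10.5]{Lov} in the following form. Put bounded kernels on the edges of a simple graph and bounded functions on its vertices. Then the integral of their product is at most a constant times the cut norm of any one of the kernels.

For an array $z$, let $\bar z_{v,b}$ be its average over $\{v\}\times V_b$, let $\bar z_v=(\bar z_{v,b})_b$, and let $\bar z_{ab}$ be its average over $V_a\times V_b$. We use the same notation for kernels. On $\Gamma$ we have $\cut y\le2\delta$ and $\max_v|\bar y_v|\le2\delta$. Conversely, $x\in\Gamma$ if both quantities are at most $\delta/2$.

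\begin{lemma}\label{lem:local}
If $\delta$ is small enough, then for every fixed $\eps>0$,
\[
\mu\big(\cut y>\eps\big)\le e^{-\Omega(n^2)}\qquad\text{and}\qquad\mu\big(\max_v|\bar y_v|>\eps\big)\le e^{-\Omega(n)}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:local}]
We have $R=n^2r(y)+O(n)$, where $r$ is a bounded linear combination of color-preserving homomorphism densities $t(F,\cdot)$ with $|F|\ge2$. For a kernel $z$ with $0\le p+z\le1$, let $\mathcal K(z)=\frac12\iint\mathrm{KL}(p+z\,\|\,p)$, using the relative entropy of Bernoulli laws. Pinsker's inequality gives $\mathcal K(z)\ge\|z\|_2^2$. We claim that
\begin{equation}\label{eq:energy}
r(z)\le(1-\gamma/2)\,\mathcal K(z)\qquad\text{if }\cut z\le2\delta\text{ and }\sup_v|\bar z_v|\le2\delta.
\end{equation}

Consider first a term with $|F|\ge3$. If $F$ is a star, then $|t(F,z)|\lesssim\delta\|z\|_2^2$. Otherwise $F$ contains three edges forming a graph of maximum degree at most two. The generalized H\"older inequality \cite{Fin}, used as in \cite{LZ}, then gives $|t(F,z)|\le\|z\|_2^3$. Also $|t(F,z)|\lesssim\delta$ by the counting lemma. In both cases $|t(F,z)|\lesssim\delta^{1/3}\|z\|_2^2$.

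For the part $r_2$ with $|F|=2$, put $z^*(u,v)=\bar z_{u,b}+\bar z_{v,a}-\bar z_{ab}$ on $V_a\times V_b$. On each such rectangle, this is the orthogonal projection of $z$ onto sums of a function of $u$ and a function of $v$. With $f_b(u)=\bar z_{u,b}-\bar z_{\sigma(u)b}$,
\[
\iint\frac{(z^*)^2}{\kappa}=\sum_{a,b}\frac{\alpha_a\alpha_b\bar z_{ab}^2}{\kappa_{ab}}+2\int\sum_b\frac{\alpha_bf_b(u)^2}{\kappa_{\sigma(u)b}}\,du.
\]
Likewise, $4r_2(z)$ is the left side of (ii) at $(\bar z_{ab})$, plus twice the integral of the left side of (i) at $f(u)$. Thus $4r_2(z)\le(1-\gamma)\iint(z^*)^2/\kappa$. On the other hand, the variational formula for relative entropy gives $\mathrm{KL}(p+z\,\|\,p)\ge gz-\kappa g^2/2-O(|g|^3)$ for all real $g$. Taking $g=z^*/\kappa=O(\delta)$ and integrating, we get $4\mathcal K(z)\ge(1-O(\delta))\iint(z^*)^2/\kappa$. This proves \eqref{eq:energy} for small $\delta$.

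Now fix $\eps'\ll\eps$. By the weak regularity lemma \cite{FK}, every $y$ is within $\eps'$ in cut norm of its average $z$ over the cells of some partition which refines $\sigma$ and has $O_{\eps'}(1)$ parts. There are $e^{O(n)}$ choices of the partition and of $z$. Each has $\sbm$-probability at most $e^{-n^2\mathcal K(z)}$, by Chernoff's bound and convexity. Averaging preserves the hypotheses of \eqref{eq:energy}, and $r(y)=r(z)+O(\eps')$. Therefore
\[
\E_\sbm\big[e^R\mathbf 1_\Gamma\mathbf 1\{\cut y>\eps\}\big]\le\exp\Big(-n^2\big(\tfrac\gamma2(\eps-\eps')^2-O(\eps')-o(1)\big)\Big).
\]
Typical samples from $\sbm$ lie in $\Gamma$ and have $R=o(n^2)$, so $\E_\sbm[e^R\mathbf 1_\Gamma]\ge e^{-o(n^2)}$. This proves the first bound.

For the second, fix $v\in V_a$ and condition on all pairs not containing $v$. By the first bound we may assume that $\cut y\le\eps'$ for every completion, with $\eps'$ as small as we like. In \eqref{eq:R}, the graphs $F$ which contain $v$ and also have an edge avoiding $v$ contribute $O(\eps'n)$. The other graphs containing $v$ are stars centered at $v$. Writing $f=\bar y_v$, the part of $R$ which depends on the pairs at $v$ is thus
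\[
n\Big(\frac12\sum_{b,c}\alpha_b\alpha_cA_{a;bc}f_bf_c+O(|f|^3+\eps')\Big).
\]
A given value of $f$ has $\sbm$-probability at most $\exp(-\frac n2\sum_b\alpha_bf_b^2/\kappa_{ab}+O(n|f|^3)+o(n))$. By (i), the completions with $\eps<|f|\le2\delta$ have total weight $e^{-\Omega(\eps^2n)}$ if $\delta$ and $\eps'$ are small.

To bound the total weight in $\Gamma$ from below, start from any completion in $\Gamma$. At most $O(\eps'n/\delta)$ vertices $w$ have $|\bar y_w|>\delta/4$. Keep $x(vw)$ for these $w$, and sample the other pairs at $v$ from $\sbm$. With probability tending to one, the result has $|f|=O(\eps'/\delta)$ and lies in $\Gamma$. So the total weight is at least $e^{-O(\eps'n/\delta)}$. Taking $\eps'\ll\delta\eps^2$ and summing over $v$ finishes the proof.
\end{proof}

By Lemma \ref{lem:local}, with probability $1-e^{-\Omega(n)}$ any bounded number of pairs can be changed without leaving $\Gamma$. So we may ignore $\Gamma$ when computing the conditional law of boundedly many pairs, at an exponentially small cost. Let $\partial_eg$ be the value of $g$ with $e$ present minus its value with $e$ absent, and let $\varphi(t)=e^t/(1+e^t)$. Define
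\begin{equation}\label{eq:h}
h_e=\partial_eR=\frac{\theta(e)}n+T_e(y),\qquad T_e(y)=\sum_{S\ne\emptyset,\ e\notin S}n^{2-v(S\cup e)}\theta(S\cup e)\,y^S,
\end{equation}
and put $\pi_e=\varphi(\logit p_e+h_e)$ and $z_e=\pi_e-p_e$. Conditioning on all pairs but $e$ gives
\begin{equation}\label{eq:ibp}
\E[(y_e-z_e)\,g]=\E[\pi_e(1-\pi_e)\,\partial_eg]+O(e^{-\Omega(n)}\|g\|_\infty).
\end{equation}
We say an event has \emph{overwhelming probability} if its probability is $1-O(n^{-r})$ for every $r$.

\begin{lemma}\label{lem:field}
With overwhelming probability, $\max_e|h_e|\le n^{-1/3}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:field}]
The absolute values of the coefficients of $T_e$ sum to $O(1)$, and those of the sets $S$ containing a given pair sum to $O(1/n)$. In particular $|\partial_{e'}z_e|\lesssim1/n$ for all $e,e'$. Fix $e$ and let $f=T_e(y)-T_e(z)$. Replacing the factors of each monomial one at a time, we can write $f=\sum_{e'}g_{e'}(y_{e'}-z_{e'})$, where
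\[
\sum_{e'}\|g_{e'}\|_\infty\lesssim1,\qquad\sum_{e'}\|\partial_{e'}g_{e'}\|_\infty\lesssim\frac1n,\qquad\max_{e'}\|\partial_{e'}f\|_\infty\lesssim\frac1n.
\]
Apply \eqref{eq:ibp} at $e'$ with $g=g_{e'}f^{2m-1}$, and sum over $e'$. This gives $\E f^{2m}\lesssim_m n^{-1}\E(|f|+1/n)^{2m-2}$, and hence $\E f^{2m}\lesssim_m n^{-m}$. So, with overwhelming probability,
\begin{equation}\label{eq:fixed}
h_e=T_e(z)+O(n^{-2/5})\quad\text{for all }e.
\end{equation}

We next show that $\Delta=\max_e|h_e|$ is small. For each $u$, the average $n^{-1}\sum_wh_{uw}^2$ is, up to $O(1/n)$, a bounded combination of densities in $y$ of nonempty graphs with one vertex pinned at $u$. These graphs are simple, because $uw\notin S$ in \eqref{eq:h}. Each one either has an edge avoiding $u$ or is a star at $u$. Off the two events in Lemma \ref{lem:local}, the average is therefore $O(\eps)$, and so $\max_un^{-1}\sum_w|z_{uw}|\lesssim\sqrt\eps$. Every $S$ in \eqref{eq:h} has an edge with an endpoint outside $e$. Summing over that endpoint first, \eqref{eq:fixed} gives $\Delta\lesssim\sqrt\eps$.

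Finally we linearize \eqref{eq:fixed}. With $\rho=\Delta^2+n^{-2/5}$, for $u\in V_a$ and $v\in V_b$ we get
\[
z_{uv}=\kappa_{ab}\Big(\sum_c\alpha_c(A_{a;bc}\bar z_{u,c}+A_{b;ac}\bar z_{v,c})+\frac12\sum_{c,d}\alpha_c\alpha_dD_{ab,cd}\bar z_{cd}\Big)+O(\rho).
\]
Averaging over $u$ and $v$ and inverting $1-L$ gives $\bar z_{ab}=O(\rho)$. Averaging over $v$ only and inverting $1-\Lambda_a$ then gives $\bar z_u=O(\rho)$. Hence $z_{uv}=O(\rho)$, and $\Delta\lesssim\Delta^2+n^{-2/5}$. For small $\eps$ this forces $\Delta\lesssim n^{-2/5}$.
\end{proof}

\subsection{Proof of the moment expansion}

Write $m(F)=\E[y^F]$, so that $m(\emptyset)=1$. The measure $\mu$ is invariant under color-preserving permutations, so $m(F)$ depends only on the colored isomorphism class of $F$. We start with a crude bound.

\begin{lemma}\label{lem:crude}
For every fixed $F$, we have $|m(F)|\lesssim_F n^{-|F|/(3v_0^2)}$.
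\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:crude}]
Condition on the pairs outside $F$. With overwhelming probability, the conditional density relative to $\sbm$ is proportional to $\exp(\sum_{\emptyset\ne S\subseteq F}w_Sy^S)$, where $w_S=O(1/n)$ for $|S|\ge2$ and $w_{\{e\}}=h_e+O(1/n)=O(n^{-1/3})$. Also $w_S=0$ for $|S|>v_0^2$. Expand the exponential and multiply by $y^F$. A term has zero $\sbm$-expectation unless its sets $S$ cover $F$, which requires at least $|F|/v_0^2$ factors. The normalizing constant is $1+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
\emph{Step 1: the recursion.} Fix $r\ge1$, a graph $F$, and an edge $e=uv\in F$. Put $F_0=F\setminus\{e\}$. By \eqref{eq:ibp}, Lemma \ref{lem:field} and Taylor's formula,
\[
m(F)=\sum_{j=1}^{3r}\frac{\varphi^{(j)}(\logit p_e)}{j!}\,\E\big[y^{F_0}h_e^j\big]+O(n^{-r}).
\]
The derivatives of $\varphi$ here are polynomials in $p_e$, the first being $p_e(1-p_e)$. Use \eqref{eq:h} to expand $h_e^j$ as a sum over tuples $(S_1,\dots,S_j)$, letting $S_i=\emptyset$ stand for the term $\theta(e)/n$. Let $Y_i$ be the set of vertices of $S_i$ other than $u,v$, and define the \emph{defect} of the tuple by
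\[
\mathsf d=\#\{i:S_i=\emptyset\}+\sum_i|Y_i|-\Big|\bigcup_iY_i\setminus V(F)\Big|\ \ge0.
\]
Group together tuples which differ by a color-preserving permutation fixing $V(F)$ pointwise. The number of groups is bounded, and the total coefficient of a group is $n^{-\mathsf d}$ times a polynomial in $(\omega,1/n)$. Reduce repeated factors using $y_{e'}^2=p_{e'}(1-p_{e'})+(1-2p_{e'})y_{e'}$. We obtain a finite sum
\begin{equation}\label{eq:rec}
m(F)=\sum n^{-\mathsf d}\,P(\omega,1/n)\,m(F')+O(n^{-r}),
\end{equation}
in which each $P$ is a polynomial, and $F'$ contains every pair occurring in exactly one of $F_0,S_1,\dots,S_j$.

If $\mathsf d=0$, the sets $Y_i$ are nonempty, disjoint, and disjoint from $V(F)$. In that case no pair is repeated and $F'=F_0\cup S_1\cup\dots\cup S_j$. Splitting each $P$ into powers of $1/n$, we find three types of terms:
\begin{enumerate}
\item[(I)] terms with a positive power of $1/n$;
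\item[(II)] terms with $\mathsf d=0$ and $|F'|>|F|$;
\item[(III)] terms with $\mathsf d=0$ in which $e$ is replaced by an edge from $u$ to a new vertex, an edge from $v$ to a new vertex, or an edge between two new vertices.
\end{enumerate}
For fixed $F_0$, the terms of type (III) have a triangular structure, according to how many endpoints $e$ shares with $F_0$.
\begin{itemize}
\item If it shares none, let the colors of $u$ and $v$ vary, so that the moments $m(F)$ form a symmetric matrix. The terms (III) are $L$ applied to this matrix.
\item If it shares only $u$, of color $a$, let the color of $v$ vary, so that the moments form a vector. The terms (III) are $\Lambda_a$ applied to this vector, plus moments from the first case.
\item If it shares both, the terms (III) involve only moments from the first two cases.
\end{itemize}

\emph{Step 2: existence of the expansion.} We show by induction on $r$ that each $m(F)$ is a polynomial in $1/n$ with smooth coefficients, plus $O(n^{-r})$. This is trivial for $r=0$. For $r\geq1$, it holds for all large $|F|$ by Lemma \ref{lem:crude}, and we use downward induction on $|F|$. Terms of type (I) have the required form by the induction on $r$, and terms of type (II) by the induction on $|F|$. We then solve \eqref{eq:rec} in the three cases in order, inverting $1-L$ in the first and $1-\Lambda_a$ in the second. These inverses are bounded and smooth, so the induction is complete. The coefficients are unique, by continuity and the density of rational $\alpha$.

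\emph{Step 3: vanishing coefficients.} Terms of type (I) are $O(1/n)$, and all other terms have $F'\ne\emptyset$. So the same downward induction with $r=1$ gives $m(F)=O(1/n)$ for every nonempty $F$.

Now let $v(F)\ge4$, so that $F$ has two vertices outside $e$. If $\mathsf d=1$, one of them lies in no $Y_i$, and its edges survive in $F'$. If $\mathsf d=0$, both survive, and $F'$ also has an edge of $S_1$ avoiding both, so $v(F')\ge4$. Hence all terms of type (I) are $O(n^{-2})$, and the other terms involve only graphs with at least four vertices. The downward induction with $r=2$ gives $m(F)=O(n^{-2})$.

\emph{Step 4: three vertices.} Let $F$ be a two-star $\{uv,uw\}$ or a triangle $\{uv,uw,vw\}$, where $u,v,w$ have colors $a,b,c$. By Step 3, modulo $O(n^{-2})$ we need only the terms with $\mathsf d=0$ and $v(F')\le3$, and those with $\mathsf d=1$ and $F'=\emptyset$.

There are no terms of the first kind for the triangle. For the two-star, they are those in which $uv$ is replaced by an edge from $u$ to a new vertex, and they contribute $\Lambda_a$ applied to the matrix of two-star moments. In a term of the second kind, some $Y_i$ contains $w$, which uses up the defect. Any new vertex would then carry a surviving edge. So $j=1$ and $S_1=F_0$. This term is $\kappa_{ab}A_{a;bc}\kappa_{ac}/n$ for the two-star and $\kappa_{ab}\kappa_{bc}\kappa_{ca}B_{abc}/n$ for the triangle. Solving, and restoring $s$, gives the stated formulas.
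\end{proof}

\section{Application to exponential random graph models}
\label{sec:ergm}

Throughout this section, $W=W_{\alpha,p}$ is a stable maximizer.

\subsection{Fixed block sizes}

Let $(\hat\alpha,\hat\beta)$ be close to $(\alpha,\beta)$, and let $\sigma$ have class sizes $\ell=n\hat\alpha$. Let $\sbm$ be the block model with densities $\hat p=p(\hat\alpha,\hat\beta)$, and put $y_e=x(e)-\hat p_e$. Expanding the homomorphism counts gives
\[
n^2\hat\beta\cdot\bt(x)=\E_\sbm[n^2\hat\beta\cdot\bt]+\sum_{F\ne\emptyset}n^{2-v(F)}\theta_n(F)\,y^F,
\]
where $\theta_n(F)$ is a polynomial in $(\hat\alpha,\hat p,\hat\beta,1/n)$. Indeed, only maps whose image contains $V(F)$ contribute to the coefficient of $y^F$. Stationarity of $\hat p$ says exactly that $\theta_n(e)=\logit\hat p_e$ at $1/n=0$. Since $\log\sbm(x)=\sum_e(y_e\logit\hat p_e+I(\hat p_e))$, we obtain
\begin{equation}\label{eq:tilt}
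e^{n^2\hat\beta\cdot\bt(x)}=e^{E_n}\,e^{R}\,\sbm(x),\qquad E_n=\E_\sbm[n^2\hat\beta\cdot\bt]-\sum_eI(\hat p_e).
\end{equation}
Here $R$ has the form \eqref{eq:R}, with a parameter $\omega(\hat\alpha,\hat\beta,1/n)$ which is smooth in its arguments. The quantity $E_n/n^2$ is a polynomial in $1/n$ with smooth coefficients and constant term $\Psi_0$. Write $E_n=n^2\Psi_0+nE^{(1)}+O(1)$, and define
\begin{equation}\label{eq:Psi1}
\Psi_1(\hat\alpha,\hat\beta)=-\sum_a\hat\alpha_a\log\hat\alpha_a+E^{(1)}(\hat\alpha,\hat\beta)+f_0\big(\omega(\hat\alpha,\hat\beta,0)\big),
\end{equation}
with $f_0$ as in \eqref{eq:f0}. Let $Y(\ell,\hat\beta)$ be the sum of $e^{n^2\hat\beta\cdot\bt(x)}$ over all pairs $(\sigma,x)$ such that $\sigma$ has class sizes $\ell$ and $x\in\Gamma_\sigma(p,\delta)$.

\begin{proposition}\label{prop:sizes}
If $\delta$ and then $\delta_1$ are small enough, there is a smooth function $\Psi_2$ such that
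\[
Y(\ell,\hat\beta)=n^{-(k-1)/2}\exp\Big(\big(n^2\Psi_0+n\Psi_1+\Psi_2\big)(\ell/n,\hat\beta)+O(1/n)\Big),
\]
uniformly for $|\ell/n-\alpha|\le\delta_1$ and $|\hat\beta-\beta|\le\delta_1$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:sizes}]
We check the hypotheses of Theorem \ref{thm:general} at $\omega^\circ=\omega(\alpha,\beta,0)$. Changing the profile of a single vertex of color $a$ by $f$ involves only the stars centered at it, and the quadratic term of $V(p_a+f)$ is
\[
\frac12\sum_{b,c}\alpha_b\alpha_cA_{a;bc}f_bf_c-\frac12\sum_b\frac{\alpha_bf_b^2}{\kappa_{ab}}.
\]
So (S2) gives (i). Similarly, the quadratic term of $\Phi(W_{\alpha,p+z})$ is one quarter of the left side of (ii) minus one quarter of its right side. So (S1) gives (ii). Now apply Theorem \ref{thm:general} to \eqref{eq:tilt}, and use Stirling's formula for the number $n!/\prod_a\ell_a!$ of colorings.
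\end{proof}

By (S1), $\Psi_0(\cdot,\beta)$ has a nondegenerate local maximum at $\alpha$. We take $\delta_1$ small enough that it is uniformly concave on $|\hat\alpha-\alpha|\le\delta_1$.

\subsection{Every vertex belongs to a block}

Say that $\sigma$ is an \emph{$\eps$-fit} of $x$ if $\cut{x-p^\sigma}\le\eps$ and $|n_a/n-\alpha_a|\le\eps$ for all $a$. If graphs of growing order converge to $W$ in cut distance, they can be labeled so as to converge in cut norm \cite[Theorem 11.59]{Lov}. So for each $\eps>0$, if $\eta$ is small and $n$ is large, every graph in $\ball_{3\eta}$ has an $\eps$-fit.

\begin{lemma}\label{lem:unique}
For small $\eps$ and large $n$, any two $\eps$-fits of $x$ agree, after applying an element of $\Aut(W)$, on all but $O(\eps^{1/3}n)$ vertices. For small $\delta$, any two adapted colorings of $x$ differ exactly by an element of $\Aut(W)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
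Let the two fits have classes $V_a$ and $V'_a$. Call $(a,a')$ large if $|V_a\cap V'_{a'}|\ge\eps^{1/3}n$. If $(a,a')$ and $(b,b')$ are large, testing the cut norm on these two sets gives $|p_{ab}-p_{a'b'}|\lesssim\eps^{1/3}$. For small $\eps$, this means that $p_{ab}=p_{a'b'}$. Every color occurs in each coordinate of some large pair, and the rows of $p$ are distinct. So the large pairs form the graph of a permutation preserving $p$. It preserves $\alpha$ up to $O(\eps^{1/3})$, and therefore exactly.

Adapted colorings are $\delta$-fits. After applying an automorphism, the two profiles of each vertex $v$ thus differ by $O(\delta^{1/3})$. The same is then true of the rows $p_{\sigma(v)}$ and $p_{\sigma'(v)}$, which forces $\sigma(v)=\sigma'(v)$.
\end{proof}

Let $\good$ be the set of graphs having an adapted coloring. Each has exactly $|\Aut(W)|$ of them, so
\begin{equation}\label{eq:ZG}
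Z(\good)=\frac1{|\Aut(W)|}\sum_{|\ell/n-\alpha|\le\delta_1}Y(\ell,\beta)\ \ge\ e^{n^2\Phi(W)-O(n)}.
\end{equation}

\begin{proposition}\label{prop:good}
For every small enough $\eta>0$, we have $Z(\ball_\eta\,\triangle\,\good)\le e^{-\Omega(n)}Z(\good)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:good}]
By Proposition \ref{prop:sizes}, sizes with $\ell/n$ at a fixed positive distance from $\alpha$ contribute a fraction $e^{-\Omega(n^2)}$ of \eqref{eq:ZG}. Together with the first bound of Lemma \ref{lem:local}, this gives $Z(\good\setminus\ball_\eta)\le e^{-\Omega(n^2)}Z(\good)$.

For the other direction, fix $\eps$ very small compared with $\delta_1$, and take $\eta$ so that all graphs in $\ball_{3\eta}$ have $\eps$-fits. Call a vertex \emph{stray} if, for every $2\eps$-fit, its profile is more than $\delta/4$ from every row of $p$.

Suppose $x\in\ball_{3\eta}$ has no stray vertex, and let $\sigma$ be an $\eps$-fit. By Lemma \ref{lem:unique}, every $\sigma$-profile is within $\delta/2$ of some row. Recolor each vertex by the index of that row. Since $\cut{x-p^\sigma}\le\eps$ and the rows are separated, only $O(\eps n)$ colors change. The new coloring is therefore adapted, and $x\in\good$.

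Now let $r\le2\eta$. Fix a vertex $v$ and a graph on $[n]\setminus\{v\}$ which has a completion in $\ball_r$. All its completions lie in $\ball_{r+2/n}$, and a single coloring $\sigma$ is a $2\eps$-fit of all of them. By the counting lemma and Stirling's formula, the completions in which $v$ has $\sigma$-profile $q$ have total weight proportional to
\[
\exp\big(nV(q)+O(\eps n)\big).
\]
Here the first sum in \eqref{eq:V} comes from the maps sending exactly one vertex of some $G_j$ to $v$. There are polynomially many profiles. So by (S2), if $\eps$ is small enough, the completions in which $v$ is stray carry a fraction $e^{-\Omega(n)}$ of the weight. Summing over the graphs on $[n]\setminus\{v\}$ and over $v$, we find a constant $c_0>0$ such that
\begin{equation}\label{eq:step}
Z(\ball_r\setminus\good)\le e^{-c_0n}Z(\ball_{r+2/n})\qquad\text{for all }r\le2\eta.
\end{equation}
In particular $Z(\ball_r)\le Z(\good)+e^{-c_0n}Z(\ball_{r+2/n})$. Iterating this $\lfloor\eta n/3\rfloor$ times gives
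\[
Z(\ball_{\eta+2/n})\le2Z(\good)+e^{-\Omega(n^2)}Z_n\le3Z(\good),
\]
where the last step uses \eqref{eq:CD} and \eqref{eq:ZG}. Now apply \eqref{eq:step} with $r=\eta$.
\end{proof}

Thus $\nu_W$ and $\nu(\,\cdot\mid\good)$ differ by $e^{-\Omega(n)}$ in total variation. In particular, the choice of small $\eta$ is immaterial.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:Z}}

By Proposition \ref{prop:good}, we may replace $\ball_\eta$ by $\good$. This is also harmless for covariances, since $n\bt(X)=O(n)$. Write $\ell=n\alpha+z$, and evaluate the $\Psi_i$ and their derivatives at $(\alpha,\beta)$. Proposition \ref{prop:sizes} and Taylor's formula give
\[
Y(\ell,\beta)=n^{-(k-1)/2}e^{n^2\Phi(W)+n\Psi_1+\Psi_2+\frac12\langle\zeta,Q\zeta\rangle}
\exp\Big(-\tfrac12\langle z-\zeta,Q(z-\zeta)\rangle+O\Big(\frac{1+|z|^3}n\Big)\Big).
\]
For $|z|\le\delta_1n$, the error term is at most $O(1+\delta_1|z|^2)$. So for small $\delta_1$, dropping it changes the last exponential by at most $O(n^{-1}(1+|z|^3))e^{-\Omega(|z|^2)}$. These changes sum to $O(1/n)$, and the law \eqref{eq:xi} gives negligible mass to $|z|>\delta_1n$. By \eqref{eq:ZG}, this proves Theorem \ref{thm:Z}. Since $\mathbb P[N=\ell]$ is proportional to $Y(\ell,\beta)$, it also proves Theorem \ref{thm:main}(a), the uniqueness statement being Lemma \ref{lem:unique}.

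For (b), fix $u\in\R^{1+K}$. The set $\Gamma_\sigma(p,\delta)$ does not depend on $\hat\beta$, so
\[
\E\big[e^{n\,u\cdot\bt(X)}\,\big|\,N=\ell\big]=Y(\ell,\beta+u/n)\big/Y(\ell,\beta).
\]
We have $\nabla_\beta\Psi_0(\alpha,\beta)=\bt(W)$, so Proposition \ref{prop:sizes} gives
\[
\log\E\big[e^{n\,u\cdot(\bt(X)-\bt(W))}\,\big|\,N=\ell\big]=u\cdot Jz+u\cdot\nabla_\beta\Psi_1+\tfrac12\langle u,\Sigma u\rangle+O\Big(\frac{1+|z|^2}n\Big).
\]
Hence, uniformly over bounded $z$, the conditional law of $n(\bt(X)-\bt(W))-Jz$ converges to that of $\mathcal Z$. With (a) and the tightness of $\xi_n-n\alpha$, this proves the approximation in (b). The right side above is $O(1+|z|)$, and $N-n\alpha$ has uniformly Gaussian tails. So $n(\bt(X)-\bt(W))$ has bounded exponential moments, and the covariance formula follows. \qed

\section{When the central limit theorem holds}
\label{sec:clt}

\subsection{Detecting the blocks with subgraph densities}

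We need combinations of subgraph densities which measure block sizes. The construction is in the spirit of Lov\'asz and S\'os \cite{LS}. Fix $W=W_{\alpha,p}$. For a graphon $U$, a tuple $\mathbf x\in[0,1]^k$ and $w\in[0,1]$, let
\[
g(w)=\Big(\int U(w,s)U(s,x_i)\,ds\Big)_{i=1}^k .
\]
For $U=W$, this vector ranges over a finite set $\mathcal S$ as $w$ and $\mathbf x$ vary. Call $\mathbf x$ \emph{standard} if $x_i$ is in block $i$ for every $i$, and let $g_a\in\mathcal S$ be the value for standard $\mathbf x$ and $w$ in block $a$. The $g_a$ are the rows of a Gram matrix of the distinct vectors $p_a$, so they are distinct. Choose polynomials $P_a$ on $\R^k$ which equal $1$ at $g_a$, vanish on the rest of $\mathcal S$, and have zero gradient on all of $\mathcal S$. Put $\chi_a(w)=P_a(g(w))$ and
\begin{align*}
\mathcal E(\mathbf x)={}&\sum_a\Big(\int\chi_a-\alpha_a\Big)^2+\sum_{a,b}\Big(\iint\chi_a(s)\chi_b(w)U(s,w)\,ds\,dw-\alpha_a\alpha_bp_{ab}\Big)^2\\
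&+\int\prod_a\sum_b\Big(\int U(s,w)\chi_b(w)\,dw-\alpha_bp_{ab}\Big)^2ds.
\end{align*}

Suppose that $U=W$. Then $\mathcal E$ vanishes at standard tuples. For any tuple, the $\chi_a$ are indicators of $k$ disjoint unions of blocks. If $\mathcal E(\mathbf x)=0$, all of these are nonempty, so $\chi_a$ is the indicator of a single block $\pi(a)$. The first two sums then show that $\pi\in\Aut(W)$.

Let $\varrho(t)=\prod_i(1-t/t_i)^2$, where the $t_i$ are the nonzero values of $\mathcal E$ for $U=W$. For an orbit $\mathcal O$ of $\Aut(W)$, define the following functions of $U$:
\[
N_{\mathcal O}(U)=\int\varrho(\mathcal E)\sum_{a\in\mathcal O}\Big(\int\chi_a-\alpha_a\Big)d\mathbf x,\qquad P^*(U)=\int\mathcal E\,\varrho(\mathcal E)\,d\mathbf x.
\]
On expanding, each factor $g$ introduces a path of length two through a new vertex, so no multiple edges arise. Thus both functions are constants plus finite linear combinations of densities of simple graphs.

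If $U=W_{\alpha',p'}$, with $(\alpha',p')$ at distance $\tau$ from $(\alpha,p)$, then the values of $\chi_a$ on the blocks change by only $O(\tau^2)$, for each assignment of blocks to $\mathbf x$. Assignments with $\mathcal E\ne0$ at $W$ have $\varrho(\mathcal E)=O(\tau^2)$. Since automorphisms preserve $\mathcal O$, we obtain
\begin{equation}\label{eq:orbit}
N_{\mathcal O}(W_{\alpha',p'})=c_1\sum_{a\in\mathcal O}(\alpha'_a-\alpha_a)+O(\tau^2),
\end{equation}
where $c_1>0$ is the measure of the set of tuples with $\mathcal E=0$ at $W$.

\subsection{Proofs of Theorem \ref{thm:dichotomy} and Proposition \ref{prop:dense}}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Add $G$ to the specification with coefficient zero. If $J_G=0$, Theorem \ref{thm:main} gives a Gaussian limit with positive variance $\Sigma_{GG}$.

Suppose that $J_G\ne0$. Every subsequence has a further subsequence along which $n\alpha$ converges modulo $\Z^k$. Along it, $n(t(G,X)-t(G,W))$ converges to the sum of a Gaussian and an independent nonconstant variable with countably many values. By Cram\'er's decomposition theorem this sum is not Gaussian. By convergence of types, no other normalization gives a Gaussian limit.

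Suppose also that $k=2$. The first coordinate of $\xi_n$ is a discrete Gaussian on $\Z$ with a fixed precision $q$ and center $n\alpha_1+\zeta_1$. Let $\xi^{c}$ denote such a variable with center $c$. Each limit point $c$ of the centers modulo $1$ gives a subsequential limit which is a translate of $j\xi^{c}+\mathcal Z_G$, where $j\neq0$ is fixed. If $c$ is a limit point, then so is $c'=c+\alpha_1$. If a nondegenerate limit law existed, these two limits would be increasing affine images of one another. Both have log-moment generating function $(\Sigma_{GG}+j^2/q)t^2/2+O(t)$ as $t\to\infty$, so the affine map would be a translation. Dividing out the Gaussian factor, $\xi^{c'}$ would be a translate of $\xi^{c}$ in law, necessarily by an integer. This forces $\alpha_1\in\Z$, which is false.

It remains to relate $J$ to the symmetries. Each $J_G$ is an $\Aut(W)$-invariant linear functional on $\mathbb V$. If the action is transitive, it is therefore zero. Otherwise, take an orbit $\mathcal O\ne[k]$. By \eqref{eq:orbit}, $\hat\alpha\mapsto N_{\mathcal O}(W_{\hat\alpha,p(\hat\alpha,\beta)})$ has nonzero differential, so $J_G\ne0$ for some graph $G$ appearing in $N_{\mathcal O}$. Densities are multiplicative over components, so the same holds for a component of $G$.
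\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
By \cite{LS}, there is a finite family $\mathcal F$ of simple graphs whose densities determine $W$ among all graphons. Put
\[
P(U)=P^*(U)+\sum_{G\in\mathcal F}\big(t(G,U)-t(G,W)\big)^2,
\]
noting that a constant term does not affect the model. Then $P\ge0$, with equality only at $W$. So $W$ is the unique maximizer of $\Phi-\eps P$.

Restricting the integral in $P^*$ to standard tuples, the first two sums in $\mathcal E$ give $P(W_{\alpha',p'})\gtrsim\tau^2$ for small $\tau$. The Hessian of $\Phi$ is negative semidefinite, so (S1) holds for $\Phi-\eps P$. Next insert a block of size $\tau$ with densities $q$. Using standard tuples and the last term of $\mathcal E$, with $s$ in the new block, we see that the derivative of $P$ at $\tau=0$ is at least a positive constant times $\prod_a|q-p_a|^2$. The derivative of $\Phi$ is nonpositive. By \eqref{eq:insert}, the vertex potential of the new model lies below its common value at the rows by $\Omega(\eps\prod_a|q-p_a|^2)$. This gives (S2).
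\end{proof}

\section{Application to models with repulsive triangles}
\label{sec:examples}

To prove Theorem \ref{thm:examples}, we first solve the problem with $M=\infty$, and then show that the solution remains exactly bipodal for large finite $M$. Write $\Phi=\Phi^0-M\,t(K_3,\cdot)$ and $g(q)=2\beta_0q-I(q)$.

\subsection{The triangle-free problem}

Consider the bipartite graphon with sides of sizes $\alpha_1+\alpha_2=1$ and density $p$ between them. Put $u=\alpha_1\alpha_2$, so that $\alpha_1^3+\alpha_2^3=1-3u$. The edge density is $2up$, and the value of $\Phi^0$ is
\[
f(u,p)=u\big(g(p)+\lambda(1-3u)p^4\big).
\]

\begin{lemma}\label{lem:bip}
Let $\lambda=0$, or let $\lambda$ be large enough. As a function of $(\alpha_1,p)$, $f$ has a unique maximizer up to swapping the sides, and its Hessian there is negative definite. The corresponding graphon $W_\infty$ is the only maximizer of $\Phi^0$ subject to $t(K_3,\cdot)=0$.

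If $\lambda=0$, then $\alpha_1=1/2$. If $\lambda$ is large, then $\alpha_1\ne1/2$, and the edge density has nonzero derivative in $\alpha_1$ along the curve $\partial_pf=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:bip}]
For $\lambda=0$, the claims about $f$ hold because $g$ is strictly concave with a positive maximum. As $\lambda\to\infty$, the maximizers $(u,p)$ tend to $(1/6,1)$. They satisfy
\begin{equation}\label{eq:pinf}
\logit p=2\beta_0+4\lambda(1-3u)p^3,
\end{equation}
so $1-p\le e^{-\lambda}$. On the convex region where $u$ is near $1/6$ and $0<1-p\le e^{-\lambda}$, we have
\[
f_{uu}=-6\lambda p^4,\qquad f_{pp}\le-\frac{u}{1-p}+O(\lambda),\qquad f_{up}=O\big(\lambda+|\log(1-p)|\big).
\]
So the Hessian is negative definite there, and the maximizer is unique. At it, $dp/du=-f_{up}/f_{pp}\to0$, so $d(2up)/du\to2$. Since $u\neq1/4$, we have $\alpha_1\ne1/2$, and $u$ is a local coordinate for $\alpha_1$.

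Now let $U$ be any triangle-free graphon, and let $f_*=\max f>0$. Let $S=\{U>0\}$, and let $a(x)$ be the measure of the section $S_x$. For almost every $(x,y)\in S$ the sections $S_x,S_y$ are disjoint up to a null set, so $a(x)+a(y)\le1$. H\"older's inequality gives $(\int U(x,y)\,dy)^4\le a(x)^3\int U(x,y)^4dy$. Hence
\[
\Phi^0(U)\le\frac12\iint_S\Big(g(U)+\lambda\big(a(x)^3+a(y)^3\big)U^4\Big)\le\frac{f_*}2\iint_S\Big(\frac1{a(x)}+\frac1{a(y)}\Big)\le f_*.
\]
The middle inequality holds pointwise. When $a(x)+a(y)=1$ it is the definition of $f_*$, and scaling both numbers down makes it strict.

If equality holds throughout, then $U=p$ and $\{a(x),a(y)\}=\{\alpha_1,\alpha_2\}$ almost everywhere on $S$, and $S$ has measure $2u$. For a typical $(x,y)\in S$, the sections $S_x,S_y$ are then independent sets of sizes $\alpha_1,\alpha_2$ which partition $[0,1]$. Since $S$ has measure $2u$, it contains almost all pairs between them. Thus $U=W_\infty$.
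\end{proof}

\subsection{Proof of Theorem \ref{thm:examples}}

Let $M\to\infty$ along any sequence, and let $U=U_M$ be any maximizer of $\Phi$. Let $S_1,S_2$ be the sides of $W_\infty$. For $a\in\{1,2\}$, write $a'=3-a$ and $r_a=p\mathbf 1_{S_{a'}}$, so that $r_1,r_2$ are the rows of $W_\infty$.

\emph{Step 1: $U$ is close to $W_\infty$.} Since $\Phi(U)\ge f_*$, we have $t(K_3,U)=O(1/M)$. The space of graphons is compact and $\Phi^0$ is upper semicontinuous. So Lemma \ref{lem:bip} gives $\delta_\square(U,W_\infty)\to0$, $\Phi^0(U)\to f_*$ and $M\,t(K_3,U)\to0$. After a rearrangement, $\cut{U-W_\infty}\to0$. The entropies also converge, so uniform convexity of $I$ gives $\|U-W_\infty\|_2\to0$.

\emph{Step 2: almost every row is close to $r_1$ or $r_2$.} Let $d$ be the degree function of $U$. For measurable $q:[0,1]\to[0,1]$, the vertex potential is
\[
\cV(q)=\int g(q)+\lambda\Big(\int q\Big)^4+4\lambda\int q\,d^3-3M\langle q,Uq\rangle.
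\]
As in \eqref{eq:insert}, $\cV(q)\le\int\cV(U(x,\cdot))\,dx$ for all $q$. So almost every row of $U$ maximizes $\cV$.

Let $\cV_\infty$ be the same functional for $W_\infty$, without the last term. Stationarity of $f$ in $\alpha_1$ says that $\cV_\infty(r_1)=\cV_\infty(r_2)=:v_*$. By Step 1, $\max\cV=\int\cV(U(x,\cdot))\,dx\to v_*$. If $q$ is supported on $S_{a'}$, then H\"older's inequality and $4p^3q\le q^4+3p^4$ give
\begin{equation}\label{eq:oneside}
\cV_\infty(q)\le\int_{S_{a'}}\Big(\frac{f(u,q)}u+3\lambda\alpha_a^3p^4\Big)\le v_*-\Omega(\|q-r_a\|_2^2),
\end{equation}
because $p$ is the unique maximizer of $f(u,\cdot)$ and is nondegenerate.

Any maximizer $q$ of $\cV$ has $\langle q,Uq\rangle=O(1/M)$. Hence $\langle q,W_\infty q\rangle\to0$, and $q$ is close in $L^2$ to a function supported on one side. Also $\cV_\infty(q)\ge\cV(q)-o(1)=v_*-o(1)$. By \eqref{eq:oneside}, all maximizers of $\cV$ are thus within $o(1)$ of $r_1$ or $r_2$ in $L^2$. Let $T_a$ be the set of points whose row is near $r_a$. By Step 1, $T_a$ differs from $S_a$ by a set of measure $o(1)$.

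\emph{Step 3: $U$ is bipodal.} A maximizer $q$ of $\cV$ satisfies, almost everywhere,
\begin{equation}\label{eq:EL}
\logit q=2\beta_0+4\lambda\Big(\int q\Big)^3+4\lambda d^3-6M\,Uq.
\end{equation}
Suppose $q$ is near $r_a$. On $T_a$ the function $Uq$ is bounded away from zero, so $q\le e^{-\Omega(M)}$ there. Applying this to the rows, we get $U\le e^{-\Omega(M)}$ on $T_1\times T_1$ and $T_2\times T_2$. It follows that $Uq\le e^{-\Omega(M)}$ on $T_{a'}$. By \eqref{eq:EL} and \eqref{eq:pinf}, $q\to p$ uniformly on $T_{a'}$.

Let $q,\tilde q$ be two maximizers near $r_a$. Let $\Delta_0$ and $\Delta_1$ be the essential suprema of $|q-\tilde q|$ on $T_a$ and $T_{a'}$. Subtracting the two equations \eqref{eq:EL} gives
\[
\Delta_0\le e^{-\Omega(M)}(\Delta_0+\Delta_1),\qquad
\Delta_1\le\big(12\lambda\alpha_{a'}^3p^3(1-p)+o(1)\big)\Delta_1+O(M)\Delta_0.
\]
Since $f_{pp}<0$ and $\alpha_{a'}^3\le1-3u$, we have
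\begin{equation}\label{eq:contract}
12\lambda\alpha_{a'}^3p^3(1-p)<1.
\end{equation}
So $q=\tilde q$ for large $M$. Thus $\cV$ has exactly two maximizers, and they are the rows of $U$. By symmetry, $U$ is a step graphon with blocks $T_1,T_2$. This also proves the first half of (S2).

\emph{Step 4: stability and uniqueness.} Consider two-block graphons with $(\alpha_1,p_{12})$ in a small fixed ball around its value for $W_\infty$, and with $0<p_{11},p_{22}\le e^{-c_2M}$. For a small constant $c_2>0$ and large $M$, this convex region contains every maximizer, with its blocks suitably ordered.

On this region, each term of the triangle density has a factor $p_{11}$ or $p_{22}$. So the Hessian of $\Phi$ in $(\alpha_1,p_{12})$ is that of $f$ plus $o(1)$. The diagonal entry for $p_{aa}$ is $-(1+o(1))\alpha_a^2/(2p_{aa})$, and the other entries in its row are $O(M+|\log p_{aa}|)=o(p_{aa}^{-1/2})$. After multiplying this row and column by $\sqrt{p_{aa}}$, the Hessian is therefore within $o(1)$ of a block diagonal matrix which is uniformly negative definite. This gives (S1) and uniqueness of the maximizer. The same rescaling applies to the Hessian of $V$ at row $a$: its $(a,a)$ entry is $-(1+o(1))\alpha_a/p_{aa}$, its off-diagonal entry is $O(M)$, and its $(a',a')$ entry has a negative limit by \eqref{eq:contract}. This completes (S2).

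If $\lambda=0$, the region is invariant under swapping the blocks, so the unique maximizer is too. Part (a) follows from Theorem \ref{thm:dichotomy}, whose proof shows that $J_G=0$ for every $G$ in this case.

If $\lambda$ is large, the block structure of the Hessian shows that, along the curve of stationary densities, $dp_{aa}/d\alpha_1\to0$, while $dp_{12}/d\alpha_1$ converges to its value for $f$. By Lemma \ref{lem:bip}, $J_{K_2}\ne0$ for large $M$. The edge count is $n^2t(K_2,X)/2$, so the conclusions of (b) follow from Theorems \ref{thm:main} and \ref{thm:dichotomy}. Finally, Steps 1--4 also apply if $(\beta_0,\lambda)$ varies along the sequence and converges to the given value, with $\Phi(U)\ge f_*-o(1)$ in Step 1. So one threshold for $M$ works on a neighborhood of $(\beta_0,\lambda)$, which gives the open set in (b). \qed

\end{document}
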